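\documentclass[12pt,aps,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The gravitational part of the wave-function phase\\ that no choice of distance can remove}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The term of order $m^2$ in the phase of a freely falling particle is known to
show or hide Newton's constant according to the distance used to describe it.
Here all distances are compared at once. Necessary and sufficient conditions
for the gravitational term to be removable are obtained, both exactly and to
first order in $G$, with no symmetry assumed. For an isolated stationary body
of mass $M$ the phase is found to all orders in $m$, uniformly in the
positions of a distant source and detector. At order $m^2$ and energy $E$, the
best possible distance leaves a maximal gravitational phase $GMm^2/3E$, and
the best Euclidean distance leaves $GMm^2/2E$. Both constants are sharp and
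independent of the structure and spin of the body.
\end{abstract}

\maketitle

\paragraph{Introduction}
Whether gravity changes the wave-function phase at order $m^2$ has been
debated for thirty years. Ahluwalia and Burgard~\cite{al} obtained a term
proportional to $Gm^2$ that grows logarithmically with the baseline, whereas
Bhattacharya, Habib and Mottola~\cite{mot} found nothing below $Gm^4$.
Wudka~\cite{wud} showed that both results follow from
\begin{equation}
\Phi^{(m)}=-\tfrac12 m^2\lambda ,
\label{phase}
\end{equation}
with $\lambda$ the affine length of the null geodesic from source to detector
(see also~\cite{cf,for}), and that they differ in the quantity taken as the
distance. He concluded that the division of (\ref{phase}) into a flat and a
gravitational part is ambiguous.

Later work has treated lensing~\cite{cgm}, the $m^4$ term~\cite{gp},
gravitational waves~\cite{km} and many particular metrics (for
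example~\cite{recent}), but to my knowledge it has left this conclusion in
place. The closest result is that of Linet and Teyssandier~\cite{lt}. They
found that the $Gm^2$ term cancels for stationary post-Newtonian fields in
general relativity, and warned that the cancellation refers to a
coordinate-dependent distance.

Here I remove the ambiguity by asking what survives {\em every} choice of
distance. I first show that in a curved vacuum region no path distance brings
(\ref{phase}) to its flat form (Result I). I then show that the term linear in
$G$ is removable precisely when the field is stationary and the stress
vanishes (Result II). Finally I compute the phase around an arbitrary isolated
stationary body (Result III) and determine the exact size of its irremovable
part (Result IV), which is the main result. As in~\cite{wud}, the phase is that
of one WKB branch. Spin and matter effects are left out, and $\hbar=c=1$.

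\paragraph{The phase as a length}
Let sources and detectors, which I call stations, move along the integral
curves of a timelike vector field $\xi$. In coordinates with $\xi=\partial_t$,
any smooth metric can be written as
\begin{equation}
ds^2=N^2(dt+w_idx^i)^2-N^{-2}dl^2,\qquad
dl^2=\gamma_{ij}dx^idx^j,\qquad
\gamma_{ij}=g_{0i}g_{0j}-g_{00}g_{ij},
\label{metric}
\end{equation}
where $N$, $w_i$ and $\gamma_{ij}$ may depend on $t$. Along a geodesic with
momentum $p^\mu=dx^\mu/d\lambda$, the mass-shell condition and the equation of
motion give
\begin{equation}
\frac{dl}{d\lambda}=\sqrt{p_0^2-m^2N^2},\qquad
\frac{dp_0}{d\lambda}=\frac12(\partial_tg_{\mu\nu})p^\mu p^\nu .
\label{geod}
\end{equation}
Let $E$ be the value of $p_0$ at the source. It is the conserved energy if
$\xi$ is a Killing vector, and the locally measured energy if $\xi$ has unit
norm. For a null ray from station $A$ to station $B$ I write
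\begin{equation}
\Phi^{(m)}=-\frac{m^2}{2E}\,D(A,B),\qquad D=E\lambda .
\label{D}
\end{equation}
The quantity $D$ does not depend on the normalization of $p$. It is the
baseline that an oscillation experiment would report, and no ruler is needed
to obtain it. In a stationary metric, (\ref{geod}) shows that $D=\int dl$ is
the length of the ray in the metric $\gamma$. This property of the affine
parameter is known~\cite{ak,vis}.

To ask whether $D$ is a distance one must restrict the meaning of the word,
since otherwise $D$ itself would qualify. By a {\em distance} I mean any
non-negative symmetric function $d(A,B)$ of two stations that obeys the
triangle inequality. Examples in a stationary field are differences of a
radial coordinate, the shortest proper distance and the radar distance. I call
$d$ a {\em path distance} if it is the infimum of the $d$-lengths of the
curves joining the two stations. I call it {\em Euclidean} if
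$d=|{\bf X}(A)-{\bf X}(B)|$ for some assignment of Cartesian positions
${\bf X}$. The geodesic distance of $\gamma$ is denoted by $d_\gamma$.

\paragraph{Observables that involve no distance}
Consider first a stationary metric. By Fermat's principle~\cite{ll} the rays
extremize $\int(N^{-2}dl-w_idx^i)$. If ${\bf v}$ is the unit tangent, and all
vector operations refer to $\gamma$, the Euler--Lagrange equation is
\begin{equation}
\boldsymbol\kappa\equiv\nabla_{\bf v}{\bf v}={\bf e}_\perp+{\bf b}\times{\bf v},
\qquad {\bf e}=-2\nabla\ln N,\qquad {\bf b}=N^2\,{\rm curl}\,{\bf w},
\label{kappa}
\end{equation}
where $\perp$ denotes the part orthogonal to ${\bf v}$. The phase therefore
measures $\gamma$-length along a curve which is in general not a
$\gamma$-geodesic.

In normal coordinates centered at its initial point, a smooth unit-speed curve
is
${\bf x}(l)=l{\bf v}+l^2\boldsymbol\kappa/2+l^3\nabla_{\bf v}\boldsymbol\kappa/6+O(l^4)$.
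Since ${\bf v}\cdot\boldsymbol\kappa=0$ and
${\bf v}\cdot\nabla_{\bf v}\boldsymbol\kappa=-\kappa^2$, one has
$|{\bf x}|^2=l^2-\kappa^2l^4/12+O(l^5)$. Its length and the distance between
its endpoints are thus related by
\begin{equation}
l=d_\gamma+\tfrac1{24}\kappa^2d_\gamma^3+O(d_\gamma^4).
\label{chord}
\end{equation}
Take nearby stations $A$ and $B$, and a third station $P$ at the midpoint of
the $\gamma$-geodesic between them. Applying (\ref{chord}) to each ray gives
\begin{align}
D(A,B)-D(A,P)-D(P,B)&=\tfrac1{32}\,|{\bf e}_\perp+{\bf b}\times{\bf v}|^2\,d_\gamma^3+O(d_\gamma^4),
\label{three}\\
D(A,B)-D(B,A)&=\tfrac16\,{\bf v}\cdot({\bf e}\times{\bf b})\,d_\gamma^3+O(d_\gamma^4),
\label{two}
\end{align}
with $d_\gamma=d_\gamma(A,B)$. The left sides are combinations of phases at a
common energy. If $D$ were a distance, the first could not be positive and the
second would vanish. But $\boldsymbol\kappa$ vanishes for all ${\bf v}$ only if
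${\bf e}={\bf b}=0$, because its two terms have opposite parity in ${\bf v}$.
Hence $D$ violates the triangle inequality near every point where ${\bf e}$ or
${\bf b}$ is nonzero.

Far from a body of mass $M$ and spin ${\bf J}$ one has
${\bf e}\simeq-2GM{\bf x}/r^3$ and ${\bf w}\simeq2G\,{\bf J}\times{\bf x}/r^3$.
The leading terms in (\ref{three}) and (\ref{two}) are then
\begin{equation}
\frac{G^2M^2\,|{\bf x}\times{\bf v}|^2}{8r^6}\,d_\gamma^3
\qquad\hbox{and}\qquad
\frac{2G^2M\,{\bf v}\cdot({\bf x}\times{\bf J})}{3r^6}\,d_\gamma^3 .
\label{G2}
\end{equation}
The second expression shows that the insensitivity to gravitomagnetism found
in~\cite{wud,lt} at first order ends at order $G^2$.

\paragraph{Arbitrary gravitational fields}
Now drop stationarity, and suppose that $D$ equals a path distance $d$ for all
sufficiently short rays in some region. By (\ref{geod}), the ratio of $D$ to
$(\gamma_{ij}\Delta x^i\Delta x^j)^{1/2}$ tends to one, locally uniformly, as
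the stations approach each other. Since $d$ does not depend on the emission
time, $\partial_t\gamma_{ij}=0$. It also follows that $d$ and $d_\gamma$ assign
the same length to every curve, so $d=d_\gamma$.

Normalize $E=1$ and let ${\bf v}$ be the initial unit tangent. Integrating
(\ref{geod}) gives
\begin{equation}
l=D+\tfrac14(\partial_tg_{\mu\nu})p^\mu p^\nu D^2+O(D^3),\qquad
(\partial_tg_{\mu\nu})p^\mu p^\nu=\frac{4\,\partial_tN}{N^3}+2v^i\partial_tw_i .
\end{equation}
On the other hand, (\ref{chord}) with $D=d_\gamma$ gives $l=D+O(D^3)$. This
holds for every ${\bf v}$, so $\partial_tN=\partial_tw_i=0$ and the metric is
stationary. Equation (\ref{three}) now forces $N$ to be constant and
${\rm curl}\,{\bf w}$ to vanish. Thus $\xi$ is a Killing vector whose one-form
$N^2(dt+w_idx^i)$ is closed, that is, $\nabla_\mu\xi_\nu=0$.

Conversely, if $\nabla_\mu\xi_\nu=0$ the metric is stationary with
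${\bf e}={\bf b}=0$, and $D=d_\gamma$ for short rays. Such a metric is locally
the product of a time axis and a three-geometry. In vacuum that geometry is
Ricci flat, and therefore flat. This proves:

\medskip\noindent{\bf Result I.} {\em The baseline $D$ agrees with a path
distance for all sufficiently short rays if and only if $\xi$ is covariantly
constant. In a curved vacuum region this is impossible, whatever the motion of
the stations and the normalization of $\xi$.}
\medskip

Accelerated stations in flat space also fail this test. The remaining results
separate gravity from such inertial effects.

\paragraph{Weak gravitational fields}
Let $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ with $h=O(G)$, on the product of a
time interval and a convex spatial region. Then
$\gamma_{ij}=\delta_{ij}+u_{ij}$ to first order, where
$u_{ij}=h_{00}\delta_{ij}-h_{ij}$. Write
${\bf x}_B-{\bf x}_A=R\,{\bf n}$ with $|{\bf n}|=1$, and $n^\mu=(1,{\bf n})$.
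Bending changes the Euclidean length of the ray only at second order, so
$D=E\int dl/p_0$ and (\ref{geod}) give
\begin{equation}
D=R+D_1[h]+O(G^2),\qquad
D_1[h]=\frac12\int_0^R\!dz\,\Big[u_{ij}n^in^j-(R-z)\,\partial_th_{\mu\nu}n^\mu n^\nu\Big].
\label{weak}
\end{equation}
The integral runs along the unperturbed null ray. For stationary fields this
is the expression found in~\cite{wud,lt}.

I call the first-order term {\em removable} if the same phases occur in flat
space for suitably displaced stations. The displacement may depend on time and
may include a resetting of the clocks. In formulas, there must be a vector
field $\zeta$ such that
$D_1[h_{\mu\nu}]=D_1[\partial_\mu\zeta_\nu+\partial_\nu\zeta_\mu]$ for all
rays. By linearity, this means that $D_1$ vanishes identically in some gauge.

Suppose that $D_1[h]=0$ for all rays, and let $R\to0$. The term of order $R$
gives $u_{ij}=0$. The term of order $R^2$ then gives
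$\partial_th_{00}+n^i\partial_th_{0i}=0$ for every ${\bf n}$. Hence
\begin{equation}
h_{ij}=h_{00}\delta_{ij},\qquad \partial_th_{\mu\nu}=0,
\label{null}
\end{equation}
and these conditions clearly imply $D_1=0$ in turn.

It remains to express (\ref{null}) invariantly. The linearized Einstein tensor
of a field of the form (\ref{null}) has no space-space components, whatever
$h_{00}$ and $h_{0i}$ are. A general stationary $h$ is the sum of such a field
and of the perturbation in $dt^2-(\delta_{ij}+u_{ij})dx^idx^j$. For stationary
fields the space-space Einstein equations therefore read
\begin{equation}
{\cal G}_{ij}[u]=8\pi G\,T_{ij},
\label{stress}
\end{equation}
where ${\cal G}_{ij}[u]$ is the linearized three-dimensional Einstein tensor of
$\delta_{ij}+u_{ij}$. So (\ref{null}) implies that the linearized Riemann
tensor is independent of time and that $T_{ij}=0$. Both properties are gauge
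invariant.

For the converse I use the standard fact that, on a convex region, a
perturbation with zero linearized curvature is pure gauge. If the curvature of
$h$ is independent of time, then
$\partial_th_{\mu\nu}=\partial_\mu\chi_\nu+\partial_\nu\chi_\mu$ for some
$\chi$. Subtracting the gauge term generated by $\int\chi\,dt$ makes $h$
stationary. If also $T_{ij}=0$, then ${\cal G}_{ij}[u]=0$, and in three
dimensions this means that $u$ has zero linearized curvature. A
time-independent change of spatial coordinates then sets $u_{ij}=0$, which is
(\ref{null}). Thus:

\medskip\noindent{\bf Result II.} {\em The term of order $Gm^2$ is removable if
and only if, throughout the region and in the rest frame of the unperturbed
stations, the linearized curvature is independent of time and the stress
$T_{ij}$ vanishes.}
\medskip

The stresses in a stationary body held together by its own weak gravity are
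themselves of order $G$. Its field therefore gives no irremovable term at first
order, inside or outside the body. Gravitational waves and stresses of
non-gravitational origin do give one.

\paragraph{The action in the field of an isolated body}
The expansion in $G$ is not uniform in the positions of the stations, so long
baselines need a separate treatment. Consider a stationary metric which, for
large $r=|{\bf x}|$, satisfies
\begin{equation}
N^2=1-\frac{r_g}{r}+O(r^{-2}),\qquad w_i=O(r^{-2}),\qquad
\gamma_{ij}=\delta_{ij}+O(r^{-2}),
\label{far}
\end{equation}
with $r_g=2GM>0$. This is the standard far field of an isolated stationary
source~\cite{ll,bs}. For the Kerr metric, $r$ is the Boyer--Lindquist radius
minus $GM$. No spatial symmetry is assumed, and the field may be strong in the
interior.

At fixed energy the phase is $-Et+W$, where $W$ is a stationary value of the
reduced action
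\begin{equation}
I=\int_A^B\Big[N^{-2}\sqrt{E^2-m^2N^2}\;dl-E\,w_idx^i\Big].
\label{action}
\end{equation}
I call a curve a {\em direct ray} if it minimizes $I$ among the curves in
$r\ge r_1$, where $r_1$ is a large fixed radius. For $m=0$ it is the fastest
such signal, the primary image of lensing theory. The stations lie in
$r\ge r_0$, with $r_0\to\infty$. It will turn out that direct rays then stay
away from $r=r_1$, so they are true trajectories.

Fix $m_1<E$ and let $0\le m\le m_1$. In estimates I use $r_g$ as the unit of
length and divide $I$ by $E$. The constants $C$, and those implied by
$O(\cdot)$, depend on the metric and on $m_1/E$, but not on $m$, $r_0$, $A$ or
$B$. By (\ref{far}), the integrand of (\ref{action}) is
\begin{equation}
\big[q+k/r+O(r^{-2})\big]\,|d{\bf x}|,
\label{class}
\end{equation}
with
\begin{equation}
q=\sqrt{E^2-m^2},\qquad k=r_g\,\frac{2E^2-m^2}{2q}.
\label{qk}
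\end{equation}

The rest of this paragraph applies uniformly to any continuous integrand of
the form (\ref{class}) that is convex and positively homogeneous in
$d{\bf x}$, with $q$ and $k$ in a compact set of positive values. Put
\begin{equation}
a=k/q,\qquad \nu=\sqrt{1+2a/r}.
\end{equation}
The integrand divided by $q$ lies between $\nu_-|d{\bf x}|$ and
$\nu_+|d{\bf x}|$, where $\nu_\pm=\nu\pm C_1/r^2$ for some constant $C_1$. I
choose $r_1\ge1$ so that $\nu_-\ge1$ for $r\ge r_1$. A minimizer exists,
because the action bounds the length and is lower semicontinuous. I estimate
the minimum in four steps.

{\sl (i) The comparison problem.} The index $\nu$ is that of the Kepler
problem, whose action is given by the classical formula of Lambert and
Jacobi~\cite{jac}. This index has been used for light travel times in
spherical fields in~\cite{ab,lt2}. Define
\begin{equation}
R=|{\bf x}_B-{\bf x}_A|,\qquad s_\pm=r_A+r_B\pm R,\qquad
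f(s)=\tfrac14\big(\sqrt{s+4a}-\sqrt s\,\big)^2,
\label{f}
\end{equation}
and
\begin{equation}
\begin{split}
K(A,B)&=F(s_+)-F(s_-),\\
F(s)&=\frac12\int_0^s\!ds'\sqrt{1+\frac{4a}{s'}}
=\frac s2+a-f(s)+a\ln\frac a{f(s)} .
\end{split}
\label{K}
\end{equation}
The function $f$ decreases from $f(0)=a$, and $a^2/(s+4a)\le f(s)\le a^2/s$.
Consequently
\begin{equation}
K(A,B)=R+a\ln\frac{1+s_+}{1+s_-}+O(1).
\label{rough}
\end{equation}

The gradients of $s_+$ and $s_-$ with respect to ${\bf x}_B$ are orthogonal,
and
\begin{equation}
|\nabla s_\pm|^2=\frac{s_\pm\,[R\pm(r_B-r_A)]}{r_BR}.
\end{equation}
It follows that $|\nabla K|=\nu$, except at $A$ and on the half-line $s_-=0$.
Since $K$ is continuous and any curve can be approximated by curves avoiding
these sets, $\int\nu|d{\bf x}|\ge K(A,B)$ for every curve from $A$ to $B$.

If $s_->0$, equality holds for the line of steepest descent of $K$ that starts
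at $B$. Indeed, $s_-$ does not decrease along this line and $2r\ge s_-$, so
the line avoids the origin and the half-line. Moreover $K\ge R$, and $K$
decreases at the rate $\nu\ge1$, so the line reaches $A$ after a finite
length. I call it the Kepler arc.

{\sl (ii) Nearly minimal curves stay far from the body.} Let $P$ be a point of
smallest radius $r_P$ on a curve from $A$ to $B$. For the pair $(A,P)$ one has
$s_+\ge2r_A$ and $s_-\le2r_P$, and similarly for $(P,B)$. For the pair $(A,B)$
one has $s_+\le4\max(r_A,r_B)$. Hence (\ref{rough}) gives
\begin{equation}
\int\nu\,|d{\bf x}|\ \ge\ K(A,P)+K(P,B)\ \ge\ K(A,B)+a\ln\frac{r_0}{(1+r_P)^2}-C .
\end{equation}
Therefore $\int\nu|d{\bf x}|\le K(A,B)+O(1)$ implies $r_P\ge\sqrt{r_0}/C$ for
large $r_0$.

{\sl (iii) The remainder is small on such curves.} Suppose that a curve in
$r\ge r_1$ obeys $\int\nu_-|d{\bf x}|\le K(A,B)+1$. Its two parts on either
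side of $P$ cover the radial intervals $[r_P,r_A]$ and $[r_P,r_B]$, and
$|dr|\le|d{\bf x}|$. So for any function $\varphi(r)$,
\begin{equation}
\int\varphi\,|d{\bf x}|=\int_{r_P}^{r_A}\!\varphi\,dr+\int_{r_P}^{r_B}\!\varphi\,dr+\int\varphi\,d\mu ,
\end{equation}
where $\mu$ is a positive measure on $r\ge r_P$ that accounts for the surplus
length. Let $Y$ be its total weight. Taking $\varphi=\nu_-\ge1$ gives
\begin{equation}
K(A,B)+1\ \ge\ r_A+r_B-2r_P+a\ln\frac{r_Ar_B}{r_P^2}+Y-C .
\end{equation}
By (\ref{rough}), $K(A,B)\le r_A+r_B+a\ln\max(r_A,r_B)+C$, so
$Y\le2r_P+2a\ln r_P+C$. Taking now $\varphi=r^{-2}$ gives
\begin{equation}
\int\frac{|d{\bf x}|}{r^2}\le\frac2{r_P}+\frac Y{r_P^2}\le\frac C{r_P}.
\label{rem}
\end{equation}

{\sl (iv) The minimum.} By (ii) the Kepler arc lies in $r\ge\sqrt{r_0}/C$, so
it is an admissible curve. Applying (\ref{rem}) to it gives
$\min I/q\le K+Cr_0^{-1/2}$. This bound extends to $s_-=0$ by continuity in
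the endpoints.

A minimizer of $I$ therefore satisfies the hypothesis of (iii), and along it
\begin{equation}
K\ \le\ \int\nu\,|d{\bf x}|\ \le\ \frac{\min I}q+\frac C{r_P}\ \le\ K+O(1).
\end{equation}
By (ii), $r_P\ge\sqrt{r_0}/C$, so the minimizer does not touch $r=r_1$. The
same chain of inequalities then gives $\min I/q\ge K-Cr_0^{-1/2}$. Finally I
expand $f(s_+)$ in (\ref{K}), using $s_+\ge2r_0$. The outcome is
\begin{equation}
\min I=W_*(q,k)+O(r_0^{-1/2}),\qquad
W_*=q\,(R+f)+kL,\qquad L=\ln\frac{s_+f}{a^2},
\label{Wstar}
\end{equation}
where from now on $f$ stands for $f(s_-)$.

\paragraph{Mass dependence of the phase}
Equation (\ref{Wstar}) cannot simply be differentiated with respect to $m^2$,
and for small $m$ its error exceeds the effect sought. Minimality supplies the
derivative, by the argument used in statistical mechanics to differentiate a
limit of free energies.

Direct differentiation gives
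\begin{equation}
\frac{\partial f}{\partial a}=-a\,\frac{\partial L}{\partial a}
=1-\sqrt{\frac{s_-}{s_-+4a}}\ \in(0,1].
\end{equation}
It follows that
\begin{equation}
\frac{\partial W_*}{\partial q}=R+f,\qquad \frac{\partial W_*}{\partial k}=L,
\end{equation}
and that the second derivatives of $W_*$ in $(q,k)$ are bounded independently
of $A$ and $B$.

By (\ref{geod}), the affine length of a trajectory is
$\lambda=\int dl/\sqrt{E^2-m^2N^2}$. Regard this integral as a functional on
all curves. For small $\tau$ of either sign, $I+\tau\lambda$ is again of the
form (\ref{class}), with
\begin{equation}
q\to q+\frac\tau q,\qquad k\to k-\tau\,\frac{r_gm^2}{2q^3}.
\end{equation}
A direct ray for $I$ is a trial curve for $I+\tau\lambda$. Its affine length
therefore obeys
\begin{equation}
\tau\lambda\ \ge\ \min(I+\tau\lambda)-\min I\ \ge\ \tau\lambda_*-C\tau^2-Cr_0^{-1/2},
\end{equation}
where I used (\ref{Wstar}) twice and defined
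\begin{equation}
\lambda_*=\frac{R+f}q-\frac{r_gm^2}{2q^3}\,L=-2\,\frac{dW_*}{dm^2}.
\end{equation}
The last equality follows from (\ref{qk}). Choosing $\tau=\pm r_0^{-1/4}$ gives
$\lambda=\lambda_*+O(r_0^{-1/4})$ for every direct ray, even when there are
several.

For fixed stations $W=\min I$ is a Lipschitz function of $m^2$, since the
direct rays have bounded length. Wherever it is differentiable, its derivative
equals that of the action of a fixed minimizing curve, namely $-\lambda/2$.
Integrating over $m^2$ and restoring the units gives:

\medskip\noindent{\bf Result III.} {\em In any stationary metric satisfying
(\ref{far}), the mass-dependent phase of the direct ray is
\begin{equation}
W(m)-W(0)=\Big[\,q\,(R+f)+kL\,\Big]_{0}^{m}
+\frac{m^2r_g}{E}\,O\big((r_g/r_0)^{1/4}\big),
\label{full}
\end{equation}
uniformly for $0\le m\le m_1$ and $r_A,r_B\ge r_0$. At order $m^2$ the baseline
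is
\begin{equation}
D=D_*+r_g\,O\big((r_g/r_0)^{1/4}\big),\qquad
D_*=R+\tfrac14\Big(\sqrt{s_-+4r_g}-\sqrt{s_-}\Big)^2 .
\label{Dstar}
\end{equation}}

For radial motion with $r_B>r_A$ one has $L\simeq\ln(r_B/r_A)$, while
$k=Er_g(1+m^4/8E^4+\cdots)$. Thus (\ref{full}) contains the $Gm^4$ logarithm
of~\cite{mot}, with the coefficient found in~\cite{gp}. At small angles
$D_*-R$ is the geometrical delay of a point lens~\cite{sef}, whose role in the
Schwarzschild neutrino phase was studied in~\cite{cgm}. What is needed below
is that the error is bounded uniformly in the positions, for every body and
through the caustic region.

\paragraph{The best possible distance}
Given a distance $d$, the gravitational part of the phase is $-m^2(D-d)/2E$.
Its unavoidable size is measured by
\begin{equation}
\varepsilon(r_0)=\inf_d\ \sup_{A\ne B;\ r_A,r_B\ge r_0}|D(A,B)-d(A,B)| ,
\end{equation}
where the infimum is over all distances. Let $\varepsilon_{\rm Euc}(r_0)$ be
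the same infimum over Euclidean distances. Both are non-increasing in $r_0$. By
(\ref{Dstar}), replacing $D$ by $D_*=R+f$ changes them only by
$O(r_0^{-1/4})$. Here $a=r_g$, so $0<f\le r_g$.

{\sl General distances.} Place $A$ and $B$ at $(0,0,\pm\rho)$ and $P$ at
$(r_0,0,0)$, and let $\rho\to\infty$. For the pair $(A,B)$ one has $s_-=0$. For
the other two pairs, $s_-\to r_0$ and $R-\rho\to0$. Hence
\begin{equation}
D_*(A,B)-D_*(A,P)-D_*(P,B)\ \longrightarrow\ r_g-2f(r_0)\ \ge\ r_g-2r_g^2/r_0 .
\label{defect}
\end{equation}
The same combination of any distance is at most zero. So at least one of the
three residuals $|D_*-d|$ is as large as one third of the left side.

To see that this bound is attained, define for $A\ne B$
\begin{equation}
d=R+\max\big(r_g/3,\ f-r_g/3\big),
\end{equation}
with $d(A,A)=0$. The added term is symmetric and lies between $r_g/3$ and
$2r_g/3$, so it obeys the triangle inequality. Thus $d$ is a distance, and
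$|D_*-d|\le r_g/3$.

{\sl Euclidean distances.} Place four stations at the corners
$(\pm y,0,\pm\rho)$ of a rectangle, with $y=\rho^{3/4}$ and $\rho\to\infty$.
The diagonals pass through the origin, so for them
$D_*=2\sqrt{\rho^2+y^2}+r_g$. For the sides $s_-\to\infty$, so $D_*$ equals
$2\rho+o(1)$ or $2y+o(1)$. For any four points of a Euclidean space, the sum of
the squared diagonals is at most the sum of the squared sides. If
$|D_*-d|\le\epsilon$ for all pairs, this gives
\begin{equation}
\big(2\sqrt{\rho^2+y^2}+r_g-\epsilon\big)^2\le
\big(2\rho+\epsilon+o(1)\big)^2+\big(2y+\epsilon+o(1)\big)^2 .
\end{equation}
Cancelling $4\rho^2+4y^2$, dividing by $4\rho$ and taking the limit leaves
$r_g-\epsilon\le\epsilon$.

To attain this bound take
\begin{equation}
{\bf X}=\Big(1+\frac{r_g}{4r}\Big)\,{\bf x},
\label{best}
\end{equation}
and let $\delta=|{\bf X}_B-{\bf X}_A|-R$. Each station is moved by $r_g/4$, so
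$\delta\le r_g/2$ and $f-\delta\ge-r_g/2$. Let $\psi$ be the angle between
${\bf x}_A$ and ${\bf x}_B$. Projecting ${\bf X}_B-{\bf X}_A$ on the direction
of ${\bf x}_B-{\bf x}_A$ gives
\begin{equation}
\delta\ \ge\ \frac{r_g}4\,\frac{r_A+r_B}R\,(1-\cos\psi)\ \ge\ \frac{r_g}2\sin^2\frac\psi2\ \ge\ 0 .
\end{equation}
Thus $f-\delta$ can exceed $r_g/2$ only if $f>r_g/2$, which means
$s_-<r_g/2$. In that case the identity $s_+s_-=4r_Ar_B\cos^2(\psi/2)$ gives
$\cos^2(\psi/2)\le s_-/r_0<r_g/2r_0$. For all pairs, therefore,
$|f-\delta|\le r_g/2+r_g^2/4r_0$.

Since $\varepsilon$ and $\varepsilon_{\rm Euc}$ are non-increasing, their limits
as $r_0\to\infty$ are also lower bounds at finite $r_0$. This completes the
proof of:

\medskip\noindent{\bf Result IV.} {\em For every stationary metric satisfying
(\ref{far}), and all large $r_0$,
\begin{equation}
\frac13\le\frac{\varepsilon(r_0)}{r_g}\le\frac13+C\Big(\frac{r_g}{r_0}\Big)^{1/4},
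\qquad
\frac12\le\frac{\varepsilon_{\rm Euc}(r_0)}{r_g}\le\frac12+C\Big(\frac{r_g}{r_0}\Big)^{1/4}.
\end{equation}
Whatever distance is adopted, the supremum over distant stations of the
magnitude of the gravitational phase of order $m^2$ is at least $GMm^2/3E$.
For Euclidean distances it is at least $GMm^2/2E$. Neither constant can be
increased.}
\medskip

For a spherical body, the optimal radius (\ref{best}) lies asymptotically
halfway between the isotropic and the Schwarzschild radius.

Referring the energy to the source or to the detector does not help. It amounts
to comparing $D$ with $\beta(A)\,d(A,B)$ or $\beta(B)\,d(A,B)$, for some
positive function $\beta$. If the residual is bounded, then exchanging $A$ and
$B$ and using $D=R+O(1)$ gives $\beta(B)/\beta(A)\to1$ as $B\to\infty$, for
every fixed $A$. So $\beta$ is constant and can be absorbed in $d$.

\paragraph{Discussion}
The gravitational part of the $m^2$ phase is only partly a matter of
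convention. For direct rays between distant stations, the logarithm
of~\cite{al,wud} comes entirely from the distance adopted, since $D-R$ is
bounded. It is nevertheless not true that gravity first enters at order $m^4$.
Nearby stations see the irremovable terms (\ref{G2}), of order $G^2m^2$, and
stations on opposite sides of the body see one of order $Gm^2$.

The latter term does not conflict with Result II. The series
$f=r_g^2/s_--2r_g^3/s_-^2+\cdots$ has no term linear in $G$, but it diverges for
$s_-<4r_g$, and in that range $f$ rises to $r_g$. A calculation to first order
in $G$ cannot detect this.

The irremovable phase is not small. For two mass eigenstates it is
\begin{equation}
\frac{GM\,\Delta m^2}{3E}\simeq0.6\ {\rm rad}\;
\Big(\frac M{M_\odot}\Big)
\Big(\frac{\Delta m^2}{2.5\times10^{-3}\,{\rm eV}^2}\Big)
\Big(\frac{10\,{\rm MeV}}E\Big).
\end{equation}
The combinations (\ref{three}), (\ref{two}) and (\ref{defect}) also avoid the
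obstacle emphasized in~\cite{wud}, since they need no independent measurement
of the baseline. They do not, however, provide a practical experiment. Testing
(\ref{defect}) would require three widely separated stations, an energy known
to a relative accuracy better than $r_g/R$, coherence over the whole path, and
separation of the direct ray from the other images near alignment. The results
settle a question of principle: how much of the mass-dependent phase must be
attributed to gravity.

\end{document}
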